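\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\bM}{{\partial\M}}
\newcommand{\SM}{\mathbb{S}\M}
\newcommand{\Dir}{\mathsf{D}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\oB}{\mathsf{B}}
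\newcommand{\n}{\mathtt{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dT}{\dot{\mathsf{T}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WF}{\operatorname{WF}_b}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Sh}{\operatorname{Sh}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\fiber}[2]{\prec #1\,|\,#2\succ}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf HADAMARD STATES FOR DIRAC FIELDS\\[3mm] AND LORENTZ INVARIANT BOUNDARY CONDITIONS}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider Dirac fields with a local self-adjoint boundary condition on an arbitrary globally hyperbolic spacetime with timelike boundary. We prove that Hadamard states exist if and only if the boundary condition is invariant under the Lorentz group of the boundary, and that a pure quasifree one can then be constructed directly. The same condition is necessary and sufficient for singularities to propagate along generalized bicharacteristics. MIT boundary conditions satisfy it, which removes the propagation hypothesis from a theorem of Drago, Ginoux and Murro. When generalized bicharacteristics do not branch, we also determine the $b$-wave front set of the two-point functions exactly.
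\end{abstract}

\tableofcontents

\section{Introduction}

A state of a free quantum field on a curved background is accepted as physical when its two-point function has the singularities of the Minkowski vacuum. On globally hyperbolic spacetimes without boundary this \emph{Hadamard condition} is expressed by the wave front set \cite{Rad,SV}, and it can always be met, see \cite{FNW} and, for Dirac fields, \cite{GS}. Bag models and the Casimir effect call for a timelike boundary. Singularities may then be reflected by the boundary, graze it or glide along it. The appropriate tool is the $b$-wave front set, as in Wrochna's work on anti-de Sitter spacetimes \cite{Wrochna}.

For Dirac fields with MIT boundary conditions, Drago, Ginoux and Murro \cite[Theorem 1.1]{DGM} obtained Hadamard states by a deformation argument, assuming a propagation of singularities theorem which they left open. Two recent papers treat the Klein--Gordon field. Contini and Strohmaier \cite{CS} construct pure Hadamard states for Dirichlet conditions on every globally hyperbolic spacetime with timelike boundary. Their condition confines the singularities to the future cone, and their proof avoids following rays. Costeri, Dappiaggi and Ju\'arez-Aubry \cite{CDJ} treat Robin conditions and describe the interior wave front set by broken rays, assuming that the boundary is infinitesimally convex and that reflections do not accumulate.

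The purpose of this paper is to decide the existence question for Dirac fields, for every local self-adjoint boundary condition and with no restriction on the geometry. We call a boundary space $\oB$ \emph{Lorentz invariant} if $\gamma(v)\gamma(v')\oB\subset\oB$ for all vectors $v,v'$ tangent to the boundary at the same point. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $(\M,g)$ be a globally hyperbolic spin spacetime with timelike boundary, let $\Dir$ be the Dirac operator with a skew-symmetric potential, and let $\oB$ be a self-adjoint admissible boundary space. The following are equivalent.
\begin{enumerate}[(a)]
\item $\oB$ is Lorentz invariant.
\item For every extendible distribution $u$ with $\Dir u=0$ and $u|_\bM\in\oB$, the set $\WF(u)$ is a union of maximally extended generalized bicharacteristics.
\item The algebra of Dirac fields has a Hadamard state, in the sense of Definition~\ref{def:Had}.
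\item The algebra of Dirac fields has a pure quasifree Hadamard state.
\end{enumerate}
All four statements hold for MIT and for chiral boundary conditions.
\end{theorem}

Let $\cC^\pm$ be the set of pairs of future, respectively past, directed null covectors joined by a generalized bicharacteristic. A state is Hadamard if its two-point functions satisfy $\WF'(\omega^\pm)\subset\cC^\pm$. The definition in \cite{DGM} asks for equality, and our second theorem addresses this stronger requirement. Here $\G$ is the causal propagator.

\begin{theorem}\label{thm:exact}
For every Hadamard state, $\WF'(\omega^\pm)=\WF'(\G)\cap\cC^\pm$. This set contains each pair $(q,q')\in\cC^\pm$ for which at least one of $q,q'$ lies on only one maximal generalized bicharacteristic. In particular,
$$\WF'(\omega^\pm)=\cC^\pm$$
whenever no null geodesic has contact of infinite order with $\bM$.
\end{theorem}

\begin{remark}
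Theorem~\ref{thm:main} allows contact of any order. In Theorem~\ref{thm:exact} we do not decide whether equality persists at pairs $(q,q')$ such that several generalized bicharacteristics pass through $q$ and several through $q'$. By the first assertion, the answer does not depend on the state: if any state satisfies the equality, then so does the one constructed here.
\end{remark}

Propagation of singularities for scalar boundary problems is due to Melrose and Sj\"ostrand \cite{MS}, see also \cite[Chapter XXIV]{Hor}. Systems were studied by Taylor \cite{Tay1,Tay2} and Ivrii \cite{Ivrii}. Vasy \cite{VasyForms} treats differential forms with natural boundary conditions, even at corners, and discusses other bundles. We reduce the Dirac problem to a mixed Dirichlet--Neumann system, as is done in heat kernel theory \cite{BG}. After this step the implication (a)$\Rightarrow$(b) is close to those works. We give a full proof, since we need it with general matrix lower order terms, at diffractive points, and uniformly in a parameter. It uses the local order of regularity as a function on phase space, an idea that goes back to Duistermaat and H\"ormander \cite{DH}. The failure of (b) is caused by boundary waves, which are known as edge states in the flat $(2+1)$-dimensional case \cite{GL,BS}.

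The paper is arranged as follows. Section~\ref{sec:prop} proves the propagation theorem (Theorem~\ref{thm:prop}). In Section~\ref{sec:G} we deduce upper and lower bounds for the singularities of $\G$, and we show that boundary waves appear whenever (a) fails. In Section~\ref{sec:state} we construct the state by splitting frequencies in spacetime charts. This is related to the partition of unity on a Cauchy surface in \cite{GS} and to the time-smeared states of \cite{FL}. It needs neither a deformation of the metric nor a static ground state.

\subsection*{Notation and convention}
\begin{itemize}
\item[-] $\M$ has dimension $n+1\geq2$ and signature $(-,+,\dots,+)$. Vectors and covectors are identified by $g$, and $\n$ is a unit normal to $\bM$. All data are smooth.
\item[-] Scalar products are linear in the second argument.
\item[-] $h\in(0,1]$ is a semiclassical parameter, $D_x=-i\partial_x$, and $\Op$ is the semiclassical Weyl quantization. We use the semiclassical calculus \cite[Appendix E]{DZ} freely.
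\end{itemize}

\section{Propagation of singularities for Dirac operators}\label{sec:prop}

\subsection{The Dirac operator and its boundary conditions}

By \cite[Theorem 1.1]{AFS} we may write $\M=\RR\times\Sigma$ and $g=-\beta^2dt^2+g_t$, where the slices $\Sigma_t$ are Cauchy hypersurfaces and the gradient of $t$ is tangent to $\bM$. The spinor bundle $\SM$, which may be twisted by a Hermitian bundle with connection, carries an indefinite product $\fiber{\cdot}{\cdot}$. Clifford multiplication $\gamma(v)$ is symmetric for it, $\gamma(v)^2=-g(v,v)$, and $\fiber{\gamma(dt)\cdot}{\cdot}$ is positive definite. We set $\Dir=\gamma\circ\nabla+\mathcal V$, where $\mathcal V$ is a skew-symmetric endomorphism field, for instance a mass term.

\begin{definition}
A \emph{self-adjoint admissible boundary space} is a smooth subbundle $\oB\subset\SM|_\bM$ of half rank on which the form $\fiber{\gamma(\n)\cdot}{\cdot}$ vanishes.
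\end{definition}

\begin{example}\label{ex:MIT}
The MIT spaces are the eigenbundles of $i\gamma(\n)$. The chiral spaces are the eigenbundles of $\gamma(\n)\mathsf{X}$, where $\mathsf X$ is a chirality operator \cite[Section 3.2]{DGM}. Both operators commute with $\gamma(v)\gamma(v')$ for $v,v'$ tangent to $\bM$, so these spaces are Lorentz invariant.
\end{example}

We use the following consequences of the well-posedness theorem of Ginoux and Murro \cite[Theorem 1.2]{GM}, see also \cite[Section 2]{DGM}. Smooth data with compact support in the interior of $\Sigma_t$ determine a unique smooth solution of $\Dir u=0$, $u|_\bM\in\oB$, and its support is spacelike compact. For smooth compactly supported $f$ there are smooth sections $\G^\pm f$ with $\Dir\G^\pm f=f$, $\G^\pm f|_\bM\in\oB$ and $\supp\G^\pm f\subset J^\pm(\supp f)$. We put $\G=\G^+-\G^-$.

Let $(u|v)_t=\int_{\Sigma_t}\fiber{\gamma(\beta dt)u}{v}\mathrm{vol}_{\Sigma_t}$. For smooth $u$ with spacelike compact support and $u|_\bM\in\oB$, Green's formula gives
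\begin{equation}\label{eq:energy}
\big|\,\|u\|_{t_1}-\|u\|_{t_0}\big|\leq\int_{t_0}^{t_1}\|\gamma(dt)^{-1}\Dir u\|_t\,dt\,.
\end{equation}
The solutions therefore complete to a Hilbert space $\cH$, identified with $L^2(\Sigma_t)$ for every $t$, and $\G^\pm$ extend to compactly supported $L^2$ sections. Equip $L^2(\M)$ with the product $\int(u|v)_t\,dt$, and let $\I\colon\cH\to L^2_{\rm loc}(\M)$ be the inclusion. Green's formula, applied to $\G^+f$ and a solution, yields
\begin{equation}\label{eq:II}
\I\,\I^*=\G\,\gamma(dt)\,.
\end{equation}

Near $\bM$ we use geodesic normal coordinates $(x,y)$, $x\geq0$, with dual variables $(\xi,\eta)$. The dual metric is $p=\xi^2-r(x,y,\eta)$, and
\begin{equation}\label{eq:first}
\gamma(dx)^{-1}\Dir=\partial_x+a(x,y,\partial_y)+a'(x,y),\qquad a(x,y,\eta)=\gamma(dx)^{-1}\gamma(\eta),\qquad a^2=r\,.
\end{equation}
Set $e_0=\beta dt$. In the next lemma, orthogonality of spinors refers to $\fiber{\gamma(e_0)\cdot}{\cdot}$.

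\begin{lemma}\label{lem:alg}
If $\oB$ is Lorentz invariant, then $a(0,y,\eta)\oB\subset\oB^\perp$ for all $(y,\eta)$. If it is not, then at some boundary point there are a spacelike $\eta\in T^*\bM$, a number $\mu>0$ and a nonzero $v\in\oB$ such that $\gamma(i\eta-\mu\,dx)v=0$.
\end{lemma}
\begin{proof}
The operator $\alpha=\gamma(e_0)\gamma(dx)$ is a Hermitian involution, and admissibility says that $\alpha\oB=\oB^\perp$. The first claim follows from $a=\alpha\gamma(e_0)\gamma(\eta)$.

For a unit vector $e\perp e_0$ tangent to $\bM$, the operator $\alpha'=\gamma(e_0)\gamma(e)$ is a Hermitian involution which anticommutes with $\alpha$. These operators generate the algebra spanned by products of an even number of tangential Clifford multiplications. So if $\oB$ is not Lorentz invariant, one of them does not preserve $\oB$. For $v\in\oB$ write $\alpha'v=Tv-i\alpha Sv$. Then $T$ and $S$ are Hermitian endomorphisms of $\oB$, and $S\neq0$. The identity $\alpha'^2=1$ gives $T^2+S^2=1$ and $TS=ST$. Choose a common eigenvector with $Tv=\tau v$ and $Sv=\mu v\neq0$. Replacing $e$ by $-e$ if necessary, we have $\mu>0$. Multiplying $(\alpha'-\tau+i\mu\alpha)v=0$ by $i\gamma(e_0)$ gives the claim with $\eta=e-\tau e_0$, whose squared length is $1-\tau^2=\mu^2$.
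\end{proof}

\subsection{Wave front sets and generalized bicharacteristics}

Let $\dT$ be the disjoint union of $T^*(\M\setminus\bM)$ and $T^*\bM$. Let $\Char\subset T^*\M$ be the set of nonzero null covectors. Restricting boundary covectors to $T\bM$ maps $\Char$ onto a set $\cN\subset\dT$, which carries the quotient topology. It splits into future and past directed parts $\cN^\pm$. Functions on $\cN$ and subsets of $\cN$ will be lifted to $\Char$ without comment.

A nonzero $q\in T^*\bM$ is \emph{elliptic}, \emph{hyperbolic} or \emph{glancing} according as $r(q)$ is negative, positive or zero. A glancing point is \emph{diffractive} if $\partial_xr(q)>0$. We denote the closed set of the other glancing points by $\cG$. The Hamilton field is $H_p=2\xi\partial_x+(\partial_xr)\partial_\xi-H_r$, where $H_r$ acts in $(y,\eta)$.

\begin{definition}\label{def:bich}
A \emph{generalized bicharacteristic} is a continuous curve $\varrho(\sigma)$ in $\cN$ such that:
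\begin{enumerate}[(i)]
\item over the interior it is an integral curve of $H_p$;
\item if $\varrho(\sigma_0)$ is hyperbolic or diffractive, then $\varrho(\sigma)$ lies over the interior for $\sigma\neq\sigma_0$ near $\sigma_0$;
\item if $\varrho(\sigma_0)\in\cG$, then $(x,y,\eta)$ has the derivative $(0,-H_r)$ at $\sigma_0$.
\end{enumerate}
\end{definition}

These are the curves of Melrose and Sj\"ostrand \cite[Definition 24.3.7]{Hor}.\footnote{There one also asks that $\xi'(\sigma_0)=0$ in (iii). This is automatic. Almost everywhere $r'=2\xi\partial_xr$, which suffices if $\partial_xr=0$ at $\varrho(\sigma_0)$. If $\partial_xr<0$, Gronwall's lemma applied to $r-x\partial_xr$ shows that $x=\xi=0$ nearby.} We need two facts about them. Uniform limits of generalized bicharacteristics are generalized bicharacteristics \cite[Proposition 24.3.12]{Hor}. One that meets no point of infinite order contact is determined by any of its points \cite[Corollary 24.3.10]{Hor}.

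The projection of $\varrho$ to $\M$ is causal, so $\varrho$ can be parametrized by $t$, and it stays in $\cN^+$ or in $\cN^-$. By global hyperbolicity and Gronwall's lemma, the curves issuing from a compact subset of $\cN$ remain in a compact subset of $\cN$ during any bounded time interval, and they are equicontinuous there. We let $\cC\subset\cN\times\cN$ be the closed set of pairs lying on a common generalized bicharacteristic, and $\cC^\pm=\cC\cap(\cN^\pm\times\cN^\pm)$.

To obtain uniform estimates we work with families $u=(u_h)$ of distributional sections. We call $u$ \emph{regular} if it is locally $O(h^{-m})$ in $H^{-m}$ for some $m$ in the interior and if, near $\bM$, each $\partial_x^ju$ is locally $O(h^{-m_j})$ in $L^2_xH_y^{-m_j}$ for some $m_j$. By \eqref{eq:first}, $u$ is regular if $\Dir u$ is regular and $u$ is polynomially bounded in $L^2_{\rm loc}$. An extendible solution of $\Dir u=0$ is a regular constant family by partial hypoellipticity \cite[Theorem B.2.9]{Hor}.

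A \emph{test operator} at $q\in\dT$ is an operator $A=\Op(a)$ acting componentwise in a chart and a local frame, cut off to have a compactly supported kernel, where $a$ is smooth, compactly supported and nonzero at $q$. For boundary points $q$ we require $a=a(x,y,\eta)$, so that $A$ acts tangentially. We write $[A]$ for the set of points of $\dT$ whose coordinates lie in $\supp a$.

\begin{definition}
Let $u$ be regular and $q\in\dT$ nonzero. Then $q\notin\WF(u)$ if $\|Au\|_{L^2}=O(h^\infty)$ for some test operator $A$ at $q$. The \emph{order} of $u$ at $q$ is
$$s(q)=\sup\{m:\ \|Au\|_{L^2}=O(h^m)\text{ for some test operator $A$ at $q$}\}\,.$$
\end{definition}

For constant families this is the usual boundary wave front set, which agrees with the $b$-wave front set \cite[Section 18.3]{Hor}. On $\cN$ the function $s$ is lower semicontinuous and locally bounded below. By interpolation, if $Au=O(h^\infty)$ then the same holds for its derivatives and boundary traces. Suppose that $\Dir u$ is $O(h^\infty)$ microlocally near the support of the symbol of $A$. Since $\Dir$ is elliptic off $\Char$, in particular for large $|\xi|$, a microlocal partition of unity gives
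\begin{equation}\label{eq:patch}
s>m\ \text{ on }[A]\quad\Longrightarrow\quad\|Au\|_{L^2}=O(h^m)\,.
\end{equation}

The rest of this section proves the following result.

\begin{theorem}\label{thm:prop}
Let $\oB$ be Lorentz invariant, and let $u,f$ be regular families with $\Dir u=f$ and $u|_\bM\in\oB$. Then $F=\WF(u)\setminus\WF(f)$ is contained in $\cN$ and is a union of maximally extended generalized bicharacteristics in $\cN\setminus\WF(f)$.
\end{theorem}

We keep these hypotheses until the end of the section and only consider points outside $\WF(f)$. By \eqref{eq:patch}, $F$ is the closure of $\{s<\infty\}$.

\subsection{Elliptic and hyperbolic points}

Choose a local frame whose two halves span $\oB$ and $\oB^\perp$ along $x=0$. Let $\Pi$ be the constant projection onto the first half. Lemma~\ref{lem:alg} gives $\Pi a\Pi=0$ at $x=0$. After the further change of frame $\exp(-x\,\Pi a'(0,y)\Pi)$, we also have $\Pi a'\Pi=0$ there. Apply $-h^2(\partial_x-a(x,y,\partial_y))$ to the equation in the form \eqref{eq:first}. Microlocally outside $\WF(f)$ we obtain
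\begin{equation}\label{eq:mixed}
Pu=O(h^\infty),\qquad (1-\Pi)u|_{x=0}=0,\qquad \Pi\,\partial_xu|_{x=0}=O(h^\infty)\,.
\end{equation}
Here $P=P_0+hL$, $P_0=(hD_x)^2-R$, $R=\Op(r)$, and $L$ is a first order semiclassical differential operator with matrix coefficients. From now on local norms refer to $dx\,dy$ and to the standard product in this frame. The subscript $\partial$ indicates $L^2(dy)$ at $x=0$.

\begin{lemma}\label{lem:hyp}
The function $s$ is constant along null bicharacteristics in the interior and across reflections at hyperbolic points.
\end{lemma}
\begin{proof}
In the interior this is the standard propagation estimate for the principally scalar operator $\Dir^2$. Near a hyperbolic point we use the classical decoupling \cite{Tay1}. Since $\sqrt r\neq0$, one constructs order by order tangential operators $\Lambda_\pm,\Lambda'_\pm$ with scalar principal symbols $\pm\sqrt r$, such that $P=(hD_x-\Lambda'_\pm)(hD_x-\Lambda_\mp)$ microlocally modulo $O(h^\infty)$. Then $u_\pm=(hD_x-\Lambda_\mp)u$ solves the hyperbolic evolution equation $(hD_x-\Lambda'_\pm)u_\pm=O(h^\infty)$. Hence the order of $u$ on the half-ray $\xi=\pm\sqrt r$ equals the order of the trace of $u_\pm$ at the boundary point.

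By \eqref{eq:mixed}, this trace is obtained from $(u+hD_xu)|_{x=0}$ by an elliptic operator with symbol $1-\Pi\pm\sqrt r\,\Pi$. The two orders therefore agree. They also agree with $s$ at the boundary point, because $u_+-u_-=(\Lambda_+-\Lambda_-)u$ and $\Lambda_+-\Lambda_-$ is elliptic.
\end{proof}

Now fix an elliptic or glancing point $q$ with $s(q)<\infty$. Multiplying $u$ by a power of $h$, we arrange that $s(q)=0$. Let $\eps>0$ be small and put $\lambda=|\log h|$. We write $O_\eps(h^m)$ for $O(h^{m-C\eps})$, where $C$ is an absolute constant.

Let $U$ be a small neighbourhood of $q$ in the variables $(x,y,\eta)$. We replace $u$ by $\Op(\tilde\chi)u$, where the tangential cutoff $\tilde\chi$ equals $1$ near $\overline U$ and is independent of $x$ for small $x$. If its support is small enough, \eqref{eq:first} gives $(hD_x)^ju=O_\eps(1)$ in $L^2$ for each $j$, and $Pu=O_\eps(h)$. The boundary conditions are preserved, and \eqref{eq:mixed} still holds near $\overline U$.

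Let $\cS$ be the class of scalar symbols in $(x,y,\eta)$, supported in $\overline U$, all of whose derivatives are $O_\eps(1)$. For a polynomial $c=\sum c_j\xi^j\in\cS[\xi]$ put $\Op(c)=\sum\Op(c_j)(hD_x)^j$. The symbolic calculus gives
\begin{equation}\label{eq:rules}
\begin{gathered}
\Op(c)\Op(c')u=\Op(cc')u+O_\eps(h),\qquad \Op(pc)u=O_\eps(h),\\
P\Op(c)u=\tfrac hi\Op(H_pc)u+O_\eps(h^2)\,.
\end{gathered}
\end{equation}
The matrix $L$ does not contribute to the leading term in the last formula, because $c$ is scalar. By the sharp G\aa rding inequality, pointwise bounds for symbols give the corresponding bounds for quadratic forms, up to $O_\eps(h)$. We shall also use Green's formula
\begin{equation}\label{eq:green}
\ip v{P_0v}=\|hD_xv\|^2-\ip v{Rv}+h^2\ip v{\partial_xv}_\partial\,.
\end{equation}

\begin{lemma}\label{lem:ell}
If $c\in\cS[\xi]$ is supported in $\{r\leq-C_0\lambda^{-2}\}$ for some $C_0>0$, then $\Op(c)u=O_\eps(h^{1/2})$. Consequently $F\subset\cN$.
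\end{lemma}
\begin{proof}
By \eqref{eq:first} we may assume that $c\in\cS$, and we may take it real. Put $v=\Op((-r)^{-1/2}c)u$. We have $\|u\|_\partial^2\leq2h^{-1}\|u\|\|hD_xu\|=O_\eps(h^{-1})$. The traces of $u$ and $\partial_xu$ lie in the ranges of $\Pi$ and $1-\Pi$, up to $O(h^\infty)$, and scalar operators preserve these orthogonal spaces. Hence $\ip v{\partial_xv}_\partial=O_\eps(h^{-1})$. As $P_0v=O_\eps(h)$, formula \eqref{eq:green} gives $\|hD_xv\|^2+\|\Op(c)u\|^2=O_\eps(h)$.

If $q$ were elliptic, this would contradict $s(q)=0$ for small $\eps$. So $s=\infty$ at elliptic points. The same holds at non-null interior points by ellipticity.
\end{proof}

\subsection{Estimates at glancing points}

Let $q$ be glancing. For a section $v$ we set
$$E_v(x)=\|hD_xv(x)\|^2+\ip{v(x)}{Rv(x)},$$
where the norms are taken in $y$ at fixed $x$. On the Neumann components $E_v(0)$ can be negative, and this is the main difficulty at diffractive points. The next lemma controls the negative part with a constant strictly below $\partial_xr$. The exponent in its first assertion is that of Tataru's trace theorem \cite{Tataru}.

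\begin{lemma}\label{lem:layer}
Let $v=u$, or $v=\Op(c)u$ with $c\in\cS[\xi]$. Assume that $\Re\ip v{\partial_xv}_\partial=O_\eps(h^{-1})$. Then $\|v\|_\partial+\|hD_xv\|_\partial=O_\eps(h^{-1/3})$. If $v=\Op(c)u$ and $|\partial_xr-b|\leq\eps$ on $U$ for a constant $b>0$, then
\begin{equation}\label{eq:layer}
-E_v(0)\leq\big(\tfrac9{10}b+\eps\big)\|v\|^2+O_\eps(h^{1/3})\,.
\end{equation}
\end{lemma}
\begin{proof}
Write $P_0v=h\phi$, so that $\phi=O_\eps(1)$. Put $m(x)=\|v(x)\|^2$, $k(x)=\|hD_xv(x)\|^2$, $E=E_v$ and $R_x=\Op(\partial_xr)$. Differentiation in $x$ gives
$$E'=\ip v{R_xv}-2\Re\ip\phi{h\partial_xv},\qquad \tfrac12h^2m''=2k-E-h\Re\ip\phi v\,.$$
Integrating the first identity shows that $E(0)=O_\eps(1)$.

For $\ell>0$ let
$$W(x)=W_0\big(x/(\ell h^{2/3})\big),\qquad W_0(\sigma)=\tfrac15\big(6e^{-\sigma}-e^{-2\sigma}\big)\,.$$
Then $W(0)=1$, $0<W\leq1$, $W'<0$, $W^2\leq Ch^{2/3}|W'|$ and $W_0''(0)=2/5$. In $-E(0)=\int_0^\infty(WE'+W'E)\,dx$, substitute the two identities above and integrate the term $W'm''$ twice by parts. The result is
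\begin{align*}
-E(0)+\frac{h^{2/3}}{5\ell^2}m(0)+2\int|W'|k
={}&\int\Big(W\ip v{R_xv}-\frac{h^2}2W'''m\Big)-2\Re\int W\ip\phi{h\partial_xv}\\
&-h\Re\int W'\ip\phi v+\frac{h^2}2W'(0)m'(0)\,.
\end{align*}
The second term on the right is at most $2\int|W'|k+Ch^{2/3}\|\phi\|^2$. The last two are $O_\eps(h^{1/3})$, since $|W'|\leq Ch^{-2/3}$ and $m'(0)=O_\eps(h^{-1})$. Therefore
$$-E(0)+\frac{h^{2/3}}{5\ell^2}m(0)\leq\int\Big(W\ip v{R_xv}-\frac1{2\ell^3}W_0'''\big(x/(\ell h^{2/3})\big)m\Big)dx+O_\eps(h^{1/3})\,.$$

With $\ell=1$ this gives $m(0)=O_\eps(h^{-2/3})$. The same bound follows for $k(0)=E(0)-\ip v{Rv}_\partial$. For \eqref{eq:layer}, choose $\ell^3=2/b$, use the sharp G\aa rding inequality for $R_x$, and note that
$$W_0-\tfrac14W_0'''=\tfrac32e^{-\sigma}-\tfrac35e^{-2\sigma}\leq\tfrac9{10}\qquad(\sigma\geq0)\,.\qedhere$$
\end{proof}

By \eqref{eq:mixed} the lemma applies to $u$. Thus the traces $u_0=u|_{x=0}$ and $u_1=hD_xu|_{x=0}$ are $O_\eps(h^{-1/3})$. For real $d\in\cS$ define the real number
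$$\cE(d)=\ip{u_0}{\Op(rd)u_0}_\partial+\ip{u_1}{\Op(d)u_1}_\partial\,.$$
Let $w=\Op(c_0+c_1\xi)u$ with real $c_0,c_1\in\cS$. At $x=0$ we have
$$w=\Op(c_0)u_0+\Op(c_1)u_1,\qquad hD_xw=\Op(rc_1)u_0+\Op(c_0)u_1+O_\eps(h^{2/3})\,.$$
All products between $u_0$ and $u_1$ are $O(h^\infty)$ by the boundary conditions. Hence
\begin{equation}\label{eq:bdry}
\ip w{hD_xw}_\partial=\cE(c_0c_1)+O_\eps(h^{1/3}),\qquad E_w(0)=\cE(c_0^2+rc_1^2)+O_\eps(h^{1/3})\,.
\end{equation}
Since $\cE$ is real, $\Re\ip w{\partial_xw}_\partial=O_\eps(h^{-2/3})$. So Lemma~\ref{lem:layer} applies to every such $w$.

\begin{proposition}\label{prop:key}
Let $q$ be a glancing point with $s(q)<\infty$. Let $\psi=\psi_0(x,y,\eta)-\kappa\xi$, where $\psi_0$ is smooth and real and $\kappa\geq0$. Suppose that $s-\psi$ has a strict local minimum on $\Char$ at $q$.
\begin{enumerate}[(i)]
\item If $\kappa=0$, then $H_p\psi(q)=0$.
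\item If $\kappa>0$ and $q$ is diffractive, then $H_p\psi(q)\geq-\frac9{10}\kappa\,\partial_xr(q)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Normalize so that $s(q)=\psi(q)=0$, and put $b=\partial_xr(q)$. Assuming that the conclusion fails, we shall prove that $s(q)>0$. Choose $U$ so small that on $\overline U$
$$|\psi_0|+\kappa|r|^{1/2}\leq\eps,\qquad|r|\leq\eps^2,\qquad|\partial_xr-b|+|H_r\psi_0-H_r\psi_0(q)|\leq\eps\,,$$
and that $s>\psi$ at all points of $\Char\setminus\{q\}$ over $\overline U$. Below, $\delta$ is a positive exponent which may depend on $U$ and may decrease from line to line. The constants in $O(\eps)$ do not depend on $U$.

\emph{Step 1: the weight.} Let $\Ch\tau=\cosh\sqrt\tau$ and $\Sh\tau=\sinh\sqrt\tau/\sqrt\tau$, which are entire functions. Put
$$\nu=\kappa\lambda,\qquad\tau=\nu^2r,\qquad e_\pm=\Ch\tau\pm\nu\xi\Sh\tau\,.$$
On $\Char$ we have $e_\pm=e^{\pm\nu\xi}$. Direct computation gives the congruences
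$$e_+e_-\equiv1,\qquad H_pe_-\equiv-\nu(\partial_xr)e_-\pmod p$$
between polynomials in $\xi$. Choose a cutoff $\chi(x,y,\eta)$ supported in $U$ and equal to $1$ near $q$. Choose a smooth $\zeta(\tau)$ which is $0$ for $\tau\leq-\eps$ and $1$ for $\tau\geq-\eps/2$. Define
$$c=c_0+c_1\xi=\chi\,\zeta(\tau)\,e^{\lambda\psi_0}e_-\in\cS[\xi],\qquad w=\Op(c)u\,.$$

\emph{Step 2: the equation for $w$.} Modulo $p$,
$$H_pc\equiv\lambda(H_p\psi)c+\chi\,(H_p\zeta)\,e^{\lambda\psi_0}e_-+c',\qquad c'=(H_p\chi)\,\zeta\,e^{\lambda\psi_0}e_-\,.$$
The middle term is covered by Lemma~\ref{lem:ell}. We claim that $\Op(c')u=O(h^\delta)$. By a finite partition of unity it suffices to check this near each point $z=(x,y,\eta)$ of $\supp d\chi$.
\begin{itemize}
\item[-] If $r(z)<0$, apply Lemma~\ref{lem:ell}.
\item[-] If $r(z)\geq0$ and $x=0$, then $s>\psi_0+\kappa\sqrt r$ at $z$, by the hypothesis at $\xi=-\sqrt r$. The coefficients of $c'$ and their derivatives are bounded by $h^{-\psi_0-\kappa\sqrt{|r|}}$ times powers of $\lambda$. This gives a positive power of $h$ near $z$.
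\item[-] If $r(z)\geq0$ and $x>0$, ellipticity allows us to localize further to a point of $\Char$ over $z$. There $e_-=e^{-\nu\xi}+p\,d$, where $d$ and its derivatives are $O_\eps(1)$ by Cauchy's estimates. The first summand leads to the weight $h^{-\psi}$, and contributes $O(h^\delta)$ because $s>\psi$. The second contributes $O_\eps(h)$.
\end{itemize}
This proves the claim, and \eqref{eq:rules} yields
\begin{equation}\label{eq:Pw}
Pw=\tfrac hi\big(\lambda\Op(c\,H_p\psi)u+O(h^\delta)\big)\,.
\end{equation}

The real part of \eqref{eq:green} and the bound $|r|\leq\eps^2$ give
\begin{equation}\label{eq:Dw}
\|hD_xw\|\leq\eps\|w\|+O_\eps(h^{1/2})\,.
\end{equation}
Since $H_p\psi=2\xi\partial_x\psi_0-H_r\psi_0-\kappa\partial_xr$, it follows that
$$\|\Op(c\,H_p\psi)u-H_p\psi(q)w\|\leq O(\eps)\|w\|+O_\eps(h^{1/2})\,.$$
It also follows that $\|Lw\|\leq C\|w\|+O_\eps(h^{1/2})$. Now pair \eqref{eq:Pw} with $w$ and take imaginary parts. By \eqref{eq:green} and \eqref{eq:bdry},
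\begin{equation}\label{eq:main}
-\lambda\big(H_p\psi(q)+O(\eps)\big)\|w\|^2=\cE(c_0c_1)+O(\|w\|^2)+O(h^\delta)\,.
\end{equation}

\emph{Step 3: the boundary term.} If $\kappa=0$, then $c_1=0$ and this term vanishes. In case (ii), define for $\tau\geq-\eps$ the positive function $\vartheta$ by
$$\vartheta(\tau)^2=\frac{\Ch\tau\,\Sh\tau}{\Ch^2\tau+\tau\Sh^2\tau}=\frac{\tanh(2\sqrt\tau)}{2\sqrt\tau}\leq1+O(\eps)\,.$$
It is smooth with bounded derivatives, and $c_0c_1=-\nu\vartheta^2(c_0^2+rc_1^2)$. The section $v=\Op(\vartheta c)u$ satisfies $\|v\|\leq(1+O(\eps))\|w\|+O_\eps(h^{1/2})$. So \eqref{eq:bdry} and \eqref{eq:layer} give
$$\cE(c_0c_1)=-\nu E_v(0)+O_\eps(h^{1/3})\leq\lambda\big(\tfrac9{10}\kappa b+O(\eps)\big)\|w\|^2+O(h^\delta)\,.$$

\emph{Step 4: conclusion.} We assumed that $H_p\psi(q)\neq0$ in case (i), and that $-H_p\psi(q)>\frac9{10}\kappa b$ in case (ii). Fix $\eps$ small enough. Since $\lambda\to\infty$, equation \eqref{eq:main} implies $w=O(h^\delta)$. By \eqref{eq:Dw}, also $hD_xw=O(h^\delta)$.

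Fix this $\delta$, with $\delta<1/4$. Take a cutoff $\chi'$ with $\chi'(q)=1$, supported where $\chi=1$ and $|\psi_0|+\kappa|r|^{1/2}<\delta/4$. Applying $\Op(\chi'\zeta e^{-\lambda\psi_0}e_+)$ to $w$ and using $e_+e_-\equiv1$, we find $\Op(\chi'\zeta^2)u=O(h^{\delta/2})$. Lemma~\ref{lem:ell} gives $\Op(\chi'(1-\zeta^2))u=O_\eps(h^{1/2})$. Thus $s(q)>0$, a contradiction.
\end{proof}

\subsection{Proof of the propagation theorem}

\begin{lemma}\label{lem:min}
Let $q\in F$ be glancing, and let $\psi$ be a smooth function on $T^*\M$ whose restriction to $F$ has a strict local maximum at $q$. Then each neighbourhood of $q$ in $\Char$ contains a point at which $s-K\psi$ has a finite local minimum, for some $K>0$.
\end{lemma}
\begin{proof}
Let $\psi(q)=0$. Take a small compact neighbourhood of $q$, on whose frontier $\psi\leq-2\delta<0$ at the points of $F$. As $F$ is the closure of $\{s<\infty\}$, it contains a point $q'$ with $s(q')<\infty$ and $\psi(q')>-\delta$. The function $s$ is bounded below and is infinite off $F$. So for large $K$ the lower semicontinuous function $s-K\psi$ is larger on the frontier than at $q'$, and its minimum is attained inside.
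\end{proof}

\begin{lemma}\label{lem:diff}
If $q\in F$ is diffractive, then both halves of the tangent bicharacteristic through $q$ lie in $F$ near $q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hyp}, each half is either contained in $F$ or disjoint from it. Complex conjugation preserves the form of \eqref{eq:first} and \eqref{eq:mixed}. It changes $(\xi,\eta)$ into $(-\xi,-\eta)$, which interchanges the two halves. So it suffices to exclude that the incoming half, where $\xi<0$, is disjoint from $F$.

Suppose it is. Near $q$ we have $H_p\xi=\partial_xr>0$. Hence the backward bicharacteristic from any nearby point with $\xi<0$ runs in the interior and passes close to a fixed point of the incoming half, which is outside $F$. By Lemma~\ref{lem:hyp}, near $q$ the set $F$ lies in $\{\xi\geq0\}$ and contains no hyperbolic point.

Write $Y=(y,\eta)$ and put $\psi=-\xi-|Y-Y(q)|^2$. The only point of $\Char$ near $q$ with $\xi=0$ and $Y=Y(q)$ is $q$, because $\partial_xr>0$. So $\psi|_F$ has a strict local maximum at $q$. Work in a neighbourhood where $H_p\psi\leq-\frac{19}{20}\partial_xr$, and let $K$ and $q_1$ be given by Lemma~\ref{lem:min}. The point $q_1\in F$ is not interior, since there $s$ would be constant along the flow while $\psi$ is strictly monotone. Hence $q_1$ is diffractive.

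Put $\tilde\psi=K\psi-\xi-|Y-Y(q_1)|^2$. Since $\xi\geq0$ on $F$, the function $s-\tilde\psi$ has a strict local minimum at $q_1$. It has the form required in Proposition~\ref{prop:key}, with $\kappa=K+1$. But $H_p\tilde\psi(q_1)\leq-\frac{19}{20}\kappa\,\partial_xr(q_1)$, which contradicts part (ii) of that proposition.
\end{proof}

\begin{lemma}\label{lem:glide}
Let $q\in F$ be glancing, let $z_0$ be its coordinates $(x,y,\eta)$, and put $V=(0,-H_r(q))$. For small $|\sigma|$ there is a point of $F$ whose coordinates $(x,y,\eta)$ are within $C|\sigma|^{3/2}$ of $z_0+\sigma V$. The estimate is locally uniform in $q$.
\end{lemma}
\begin{proof}
We first show that if the restriction to $F$ of a smooth function $\psi(x,y,\eta)$ has a local maximum at a point, then at this point
\begin{equation}\label{eq:normal}
|H_r\psi|\leq2\sqrt r\,|\partial_x\psi|\,.
\end{equation}
At an interior or hyperbolic point, this follows by differentiating $\psi$ along the two half-rays, which lie in $F$.

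At a glancing point, suppose that $H_r\psi\neq0$. Then $H_p\psi$ has a fixed sign nearby on $\Char$. Subtract a squared distance to make the maximum strict, and apply Lemma~\ref{lem:min}. The resulting minimum point of $s-K\psi$ is neither interior nor hyperbolic, by Lemma~\ref{lem:hyp} and the strict monotonicity of $\psi$ along rays. So it is glancing. Making the minimum strict in the same way, we contradict Proposition~\ref{prop:key}(i). This proves \eqref{eq:normal}.

We now use Bony's argument \cite{Bony}. Let $d(\sigma)$ be the distance from $z(\sigma)=z_0+\sigma V$ to the projection of $F$ to the variables $(x,y,\eta)$, and let $z_1$ be a nearest point. Then $|z_1-z_0|\leq C|\sigma|$, so $r(z_1)\leq C|\sigma|$. Applying \eqref{eq:normal} to $\psi=-|\cdot-z(\sigma)|^2$ gives
$$|V\cdot(z_1-z(\sigma))|\leq C|\sigma|^{1/2}d(\sigma)\,.$$
Hence the Lipschitz function $d$ satisfies $|d'|\leq C|\sigma|^{1/2}$ almost everywhere. As $d(0)=0$, the lemma follows.
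\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
By Lemma~\ref{lem:ell}, $F$ is a closed subset of $\cN\setminus\WF(f)$. It therefore suffices to find, from each $q\in F$, short generalized bicharacteristics in $F$ in both directions. We treat the forward direction; the other is identical.

Call a generalized bicharacteristic \emph{ordinary} if it avoids $\cG$. Near a point outside $\cG$, ordinary rays meet the boundary at most once and depend continuously on their initial point. At diffractive points this holds because $\xi$ is strictly increasing along them. By Lemmas~\ref{lem:hyp} and~\ref{lem:diff}, an ordinary ray that starts in $F$ stays in $F$.

Let $q\in F\cap\cG$ and $\epsilon>0$. We define a curve $z_\epsilon(\sigma)$ in the variables $(x,y,\eta)$ by two rules. From a point of $F\cap\cG$, move in time $\epsilon$ along a straight segment to a point of $F$ provided by Lemma~\ref{lem:glide}. From a point of $F\setminus\cG$, follow the ordinary ray as long as possible. If this ray cannot be continued, it has a limit, which lies in $F\cap\cG$. Each straight step takes time $\epsilon$, so finitely many steps cover a fixed small interval. The curves $z_\epsilon$ are uniformly Lipschitz, and almost everywhere
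$$|(y,\eta)'+H_r|\leq C\epsilon^{1/2},\qquad|x'|\leq2\sqrt{|r|}+C\epsilon^{1/2}\,.$$

A subsequence converges uniformly, as $\epsilon\to0$, to a curve $z(\sigma)$ in the projection of $F$. The straight segments lie within $C\epsilon$ of $\cG$. So on each interval where $z$ avoids $\cG$, the approximations are locally ordinary rays in $F$, and after passing to a further subsequence they converge to such a ray. Where $z(\sigma)\in\cG$ we put $\xi=0$. The resulting curve in $F$ is continuous because $\xi^2=r$. The two inequalities give $(y,\eta)'=-H_r$ and $|x'|\leq2\sqrt r$ in the limit, and this implies Definition~\ref{def:bich}(iii).
\end{proof}

\begin{corollary}\label{cor:Green}
Let $\oB$ be Lorentz invariant. Let $f$ be a regular family, supported in a fixed compact set and polynomially bounded in $L^2$. Then $\WF(\G f)\subset\cN$, and for each $q\in\WF(\G f)$ there is $q'\in\WF(f)$ with $(q,q')\in\cC$.
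\end{corollary}
\begin{proof}
The first claim follows from $\Dir\G f=0$. For the second we may assume that $q\in\WF(\G^+f)\setminus\WF(f)$, the case of $\G^-$ being symmetric. Follow a maximal generalized bicharacteristic in this set towards the past. Since $\G^+f$ vanishes at early times, the curve ends at a finite time. It has a limit in $\cN$, and by maximality the limit belongs to $\WF(f)$.
\end{proof}

\section{Quantum Dirac fields}\label{sec:quantum}

\subsection{The algebra of Dirac fields and the Hadamard condition}

Let $\oB$ be any self-adjoint admissible boundary space. The \emph{algebra of Dirac fields} $\fA$ is the unital $C^*$-algebra generated by elements $\mathfrak a(\psi)$, antilinear in $\psi\in\cH$, with
$$\{\mathfrak a(\psi),\mathfrak a(\phi)\}=0,\qquad\{\mathfrak a(\psi),\mathfrak a(\phi)^*\}=(\psi|\phi)\,1\,.$$
A state $\omega$ determines operators $Q_\pm\geq0$ on $\cH$, with $Q_++Q_-=1$, through
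$$(\psi|Q_+\phi)=\omega(\mathfrak a(\psi)\mathfrak a(\phi)^*),\qquad(\psi|Q_-\phi)=\omega(\mathfrak a(\phi)^*\mathfrak a(\psi))\,.$$
Conversely, every such pair comes from a gauge invariant quasifree state, and this state is pure if $Q_\pm$ are projections \cite{Araki}. The \emph{two-point functions} of $\omega$ are $\omega^\pm=\I Q_\pm\I^*$. By \eqref{eq:II},
\begin{equation}\label{eq:sum}
\omega^++\omega^-=\G\,\gamma(dt)\,.
\end{equation}
In the self-dual notation of \cite{DGM}, the two-point distribution of a gauge invariant state consists of $\omega^+$ and the transpose of $\omega^-$, up to bundle isomorphisms.

The kernels of $\omega^\pm$ and $\G$ solve the Dirac equation in each variable, so they are smooth in both normal variables. Their singularities are thus tested tangentially in each factor of $\M\times\M$. As usual, the prime below indicates that the sign of the second covector is reversed.

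\begin{definition}\label{def:Had}
Let $T\colon L^2_c(\M)\to L^2_{\rm loc}(\M)$, and let $q,q'\in\dT$ be not both zero. Then $(q,q')\notin\WF'(T)$ if $\|ATA'^*\|_{L^2\to L^2}=O(h^\infty)$ for some test operators $A$ at $q$ and $A'$ at $q'$. A state is \emph{Hadamard} if $\WF'(\omega^\pm)\subset\cC^\pm$.
\end{definition}

Composition with bundle isomorphisms does not change $\WF'$. In particular $\WF'(\G)=\WF'(\I\I^*)$, and this set is symmetric. As in \cite{CS}, we shall estimate two-point functions through a single factor.

\begin{lemma}\label{lem:UB}
Let $T$ be a bounded operator on $\cH$. Suppose that a nonzero $q\in\dT$ has a test operator $A_0$ with $[A_0]\cap\WF(T\psi)=\emptyset$ for every $\psi\in\cH$. Then $\|A\I T\|=O(h^\infty)$ for some test operator $A$ at $q$. Hence $(q,q')\notin\WF'(\I T\I^*)$ for all $q'$.
\end{lemma}
\begin{proof}
Take $A$ with small support. By \eqref{eq:patch}, $A\I T\psi=O(h^\infty)$ for each $\psi$. Apply the uniform boundedness principle to the family $h^{-m}A\I T$, for each $m$.
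\end{proof}

\subsection{The singularities of the causal propagator}\label{sec:G}

\begin{proposition}\label{prop:upper}
If $\oB$ is Lorentz invariant, then $\WF'(\G)\subset\cC$.
\end{proposition}
\begin{proof}
Let $(q,q')\notin\cC$. By symmetry we may assume that $q\neq0$. If $q\notin\cN$, use Theorem~\ref{thm:prop} and Lemma~\ref{lem:UB} with $T=1$.

If $q\in\cN$, the compactness properties of generalized bicharacteristics allow us to choose test operators with $([A]\times[A'])\cap\cC=\emptyset$. This includes the case $q'=0$. Put $T_h=A\I\I^*A'^*$. Choose unit vectors $\phi_h$ with $\|T_hT_h^*\phi_h\|\geq\frac12\|T_h\|^2$, and set
$$f_h=\gamma(dt)A'^*A'\,\I\I^*A^*\phi_h\,.$$
This family is regular, because $\I^*A^*\phi_h$ is a bounded family of solutions. Moreover $\WF(f)\subset[A']$. By Corollary~\ref{cor:Green} and \eqref{eq:patch}, $T_hT_h^*\phi_h=A\G f_h=O(h^\infty)$.
\end{proof}

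\begin{proposition}\label{prop:packet}
Let $\oB$ be self-adjoint admissible. Then $(q,q)\in\WF'(\G)$ for every null covector $q\neq0$ over the interior. If $\oB$ is not Lorentz invariant, then $(q,q)\in\WF'(\G)$ also for some elliptic point $q$.
\end{proposition}
\begin{proof}
We begin with the second claim. Let $q=\eta$, $\mu$ and $v$ be as in Lemma~\ref{lem:alg}. Take normal coordinates $(x,y_0,y')$ centred at the base point, with $y_0=t$ on $\bM$ after a translation of $t$. Take a frame in which $\oB$ is constant. Let $\chi\geq0$ be a cutoff on $\RR$ equal to $1$ near $0$, and put
$$w=e^{(iy\cdot\eta-\mu x)/h}\,\chi(x/h^{2/3})\,\chi(|y'|/h^{1/2})\,v,\qquad f=\chi(y_0/h^{2/3})\,w\,.$$
Then $w|_\bM\in\oB$. Since $t=y_0+O(x)$, the support of $f$ lies in a strip $|t|\leq Ch^{2/3}$.

In this strip $\|w\|_t$ is comparable to $\varkappa=h^{(n+1)/4}$. On the support of $w$, the coefficients of $\Dir$ differ by $O(h^{1/2})$ from their values at the origin, where $\gamma(i\eta-\mu\,dx)v=0$. Hence $\|\Dir w\|_t\leq Ch^{-1/2}\varkappa$. Let $\psi\in\cH$ agree with $w$ on $\Sigma_0$. By \eqref{eq:energy}, $\|\psi-w\|_t\leq Ch^{1/6}\varkappa$ in the strip. For small $h$ it follows that $|\ip f{\I\psi}|\geq C^{-1}h^{2/3}\varkappa^2$, and so
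$$\|\I^*f\|\geq C^{-1}h^{2/3}\varkappa\,.$$

The cutoffs in $y$ vary on scales of at least $h^{2/3}$, so $f$ is tangentially microlocalized at $q$. Thus for every test operator $A$ at $q$ we can write $f=A^*\phi+O(h^\infty)$ with $\phi$ bounded in $L^2$. Therefore $\|A\I\I^*A^*\|=\|\I^*A^*\|^2$ is not $O(h^\infty)$, which proves the claim.

For an interior null covector $q$, take coordinates $y=(t,y')$ centred at its base point and a nonzero $v\in\ker\gamma(q)$. The same argument applies to $w=e^{iy\cdot q/h}\chi(|y'|/h^{1/2})v$, with $\varkappa=h^{n/4}$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\oB$ be Lorentz invariant. Through each $q\in\cN$ there is a generalized bicharacteristic $\varrho$, defined for all times $t$, such that $(\varrho(t),q)\in\WF'(\G)$ for all $t$.
\end{proposition}
\begin{proof}
Choose interior points $q_k\in\cN$ converging to $q$, and test operators $A_k$ at $q_k$ whose supports shrink to $q$. By Proposition~\ref{prop:packet} there are bounded families $\phi_k$ in $L^2$ such that $A_k\G A_k^*\phi_k$ is not $O(h^\infty)$. So $\WF(\G A_k^*\phi_k)$ meets $[A_k]$. By Theorem~\ref{thm:prop} it contains a maximal generalized bicharacteristic $\varrho_k$ through a point of $[A_k]$.

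For each $t$ there is $q_{k,t}\in[A_k]$ with $(\varrho_k(t),q_{k,t})\in\WF'(\G)$. Otherwise a partition of unity on the compact set $[A_k]$ would give a test operator $A$ at $\varrho_k(t)$ with $\|A\G A_k^*\|=O(h^\infty)$. A subsequence of $\varrho_k$ converges locally uniformly to a generalized bicharacteristic through $q$. The claim follows because $\WF'(\G)$ is closed.
\end{proof}

\subsection{Existence of Hadamard states}\label{sec:state}

\begin{proposition}\label{prop:split}
If $\oB$ is Lorentz invariant, there are orthogonal projections $P_\pm$ on $\cH$ such that $P_++P_-=1$ and $\WF(P_\pm\psi)\subset\cN^\pm$ for all $\psi\in\cH$.
\end{proposition}
\begin{proof}
Choose a real $\theta\in C_c^\infty(\RR)$ with $\int\theta^2=1$. Choose a locally finite family of real $\varphi_j\in C_c^\infty(\M)$ with $\sum\varphi_j^2=\theta(t)^2$, each supported in an interior chart or in a normal chart at the boundary. In each chart use a frame in which the product of $L^2(\M)$ is the Euclidean one.

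Let $y$ denote all the coordinates in an interior chart, and the tangential ones in a boundary chart. If the charts are small, the $y$-frequencies of $\cN^+$ and of $\cN^-$ over $\supp\varphi_j$ lie in two closed cones that meet only at the origin. Choose symbols $m_{j,\pm}(\eta)\geq0$ of order zero with $m_{j,+}+m_{j,-}=1$, such that $m_{j,\pm}$ vanishes for $|\eta|\geq1$ on a conic neighbourhood of the cone belonging to $\cN^\mp$. Define operators $\tilde Q_\pm$ on $\cH$ by
$$(\psi|\tilde Q_\pm\psi)=\sum_j\ip{\varphi_j\psi}{m_{j,\pm}(D_y)\,\varphi_j\psi}_{L^2}\,.$$
They are nonnegative. Their sum is the identity, because $\int\theta(t)^2\|\psi\|_t^2\,dt=\|\psi\|^2$.

By \eqref{eq:II},
$$\tilde Q_\pm\psi=\sum_j\G f_{j,\pm},\qquad f_{j,\pm}=\gamma(dt)\,\varphi_j\,m_{j,\pm}(D_y)\,\varphi_j\psi\,.$$
The sum is locally finite on $\M$, since the causal future and past of a compact set meet the time strip $\supp\theta$ in a compact set. Each $f_{j,\pm}$ is regular, compactly supported and square integrable. By the choice of $m_{j,\pm}$, the set $\WF(f_{j,\pm})$ does not meet $\cN^\mp$. Corollary~\ref{cor:Green} now shows that $\WF(\tilde Q_\pm\psi)\subset\cN^\pm$ for all $\psi$.

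Finally let $P_+$ and $P_-$ be the spectral projections of $\tilde Q_+$ for $(\frac12,1]$ and $[0,\frac12]$. Then $\tilde Q_\pm\geq\frac12$ on the range of $P_\pm$. So this range is contained in the range of $\tilde Q_\pm$, and the wave front property passes to $P_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:prop} gives (a)$\Rightarrow$(b), and (d)$\Rightarrow$(c) is trivial.

Assume (a), and let $\omega$ be the pure quasifree state with $Q_\pm=P_\pm$. By Proposition~\ref{prop:split}, Lemma~\ref{lem:UB} and self-adjointness, every nonzero component of a point of $\WF'(\omega^\pm)$ lies in $\cN^\pm$. The sets $\WF'(\omega^+)$ and $\WF'(\omega^-)$ are therefore disjoint. By \eqref{eq:sum} each is contained in $\WF'(\G)$, hence in $\cC$ by Proposition~\ref{prop:upper}. Thus $\WF'(\omega^\pm)\subset\cC^\pm$, which is (d).

Assume that (a) fails. Proposition~\ref{prop:packet} gives an elliptic $q$ with $(q,q)\in\WF'(\G)$. By \eqref{eq:sum}, for every state this pair belongs to $\WF'(\omega^+)$ or to $\WF'(\omega^-)$, so (c) fails. If (b) held, all elements of $\cH$ would have their wave front sets in $\cN$. Lemma~\ref{lem:UB} with $T=1$ would then give $(q,q)\notin\WF'(\G)$. So (b) fails as well.

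The last assertion of the theorem follows from Example~\ref{ex:MIT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If a Hadamard state exists, then $\oB$ is Lorentz invariant by Theorem~\ref{thm:main}. Since $\cC^+$ and $\cC^-$ are disjoint, \eqref{eq:sum} gives $\WF'(\omega^\pm)=\WF'(\G)\cap\cC^\pm$. If only one maximal generalized bicharacteristic passes through $q$, it is the curve of Proposition~\ref{prop:lower}. Then $(q',q)\in\WF'(\G)$ whenever $(q',q)\in\cC$. The symmetry of $\WF'(\G)$ gives the second assertion. The third follows from the uniqueness of generalized bicharacteristics in the absence of infinite order contact.
\end{proof}

\begin{remark}
Lorentz invariance is a strong restriction. For untwisted spinors in dimension $2+1$, the self-adjoint admissible lines at a boundary point form a circle. Only the two eigenlines of $\gamma(e_0)\gamma(e)$ are invariant, where $e$ is as in the proof of Lemma~\ref{lem:alg}. These are the MIT lines. In this dimension the MIT conditions are therefore the only local self-adjoint ones that admit a Hadamard state.
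\end{remark}

\begin{remark}
The term \emph{generalized broken bicharacteristic} is also used for a wider class of curves, which may creep along the boundary through diffractive points \cite{VasyCorners}. Statement (b) and the inclusions $\WF'(\omega^\pm)\subset\cC^\pm$ remain true for that class. The equality does not. For $n\geq2$, consider the exterior of a static ball in Minkowski spacetime with MIT conditions. Two distinct covectors on a creeping ray are related in the wider sense, but the pair is not in $\WF'(\G)$, by Proposition~\ref{prop:upper}. By \eqref{eq:sum}, no state satisfies the equality for the wider relation. The equality required in \cite{DGM} must thus be read with the curves of Definition~\ref{def:bich}.
\end{remark}

We end with the question left open by Theorem~\ref{thm:exact}. At points of infinite order contact, generalized bicharacteristics can branch \cite[Section 24.3]{Hor}. Proposition~\ref{prop:lower} shows that at least one branch through each point carries singularities of $\G$. Does $\WF'(\G)=\cC$ hold in every geometry?

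\end{document}
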